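\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\ba}{\mathbb A}
\newcommand{\bc}{\mathbb C}
\newcommand{\br}{\mathbb R}
\newcommand{\bt}{\mathbb T}
\newcommand{\bz}{\mathbb Z}
\newcommand{\ch}{\mathcal H}
\newcommand{\dm}{\,{\rm dm}}
\newcommand{\spp}{\sigma_{\rm pp}}

\begin{document}

\title[noncommutative Anzai skew-products]
{A short proof of unique ergodicity and non-convergence for noncommutative Anzai skew-products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Del Vecchio, Fidaleo, Giorgetti and Rossi proved that an ergodic Anzai skew-product on the noncommutative $2$-torus is uniquely ergodic, and that for some uniquely ergodic ones the weighted means $\frac1N\sum_{k=0}^{N-1}\lambda^{-k}\Phi^k(a)$ have no weak limit. We give short, self-contained proofs of both results.

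The first comes from the Cauchy--Schwarz inequality. For the second, a Blaschke product provides a skew-product whose GNS unitary can be diagonalised by hand, and all the assertions are read off its eigenvectors. The construction works over every irrational rotation.
\end{abstract}

\maketitle

\section{introduction}

Unique ergodicity of a dynamical system, classical or quantum, forces its ergodic averages to converge in norm. It is natural to ask what happens to the weighted means
\begin{equation}\label{means}
M_{a,\lambda}(N):=\frac1N\sum_{k=0}^{N-1}\lambda^{-k}\Phi^k(a)\,,\quad |\lambda|=1\,,
\end{equation}
where $\Phi$ is the dynamics and $a$ is an observable.

In the classical case, Robinson \cite{R} showed that they converge uniformly unless $\lambda$ is an eigenvalue with no continuous eigenfunction, and that they can diverge otherwise. His example is one of the skew-products of Anzai \cite{A}, and rests on the work of Furstenberg \cite{Fu}. Fidaleo \cite{F} extended the convergence theorem to $C^*$-algebras and gave a counterexample of tensor product type, leaving open the existence of a genuinely noncommutative one.

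Skew-products on the noncommutative $2$-torus $\ba_\alpha$ were introduced by Osaka and Phillips \cite{OP}. Their ergodic theory was developed by Del Vecchio, Fidaleo, Giorgetti and Rossi \cite{DFGR}, who obtained two main results. First, ergodicity of the trace, unique ergodicity, and the absence of solutions to certain cohomological equations are all equivalent (\cite{DFGR}, Theorems 4.1 and 4.5). Second, for each $\alpha$ there is a uniquely ergodic skew-product for which some of the means \eqref{means} have no weak limit (\cite{DFGR}, Theorem 6.4). The theory was later extended to more general crossed products in \cite{DFR, CDGR}, where convergence of the unweighted means is related to continuity of the solutions of the cohomological equations.

The aim of this note is to prove both results of \cite{DFGR} in full by elementary means. After the preliminaries of Section \ref{sec2}, we write the dynamics in Section \ref{sec3} as a direct sum of weighted rotations, as is done in \cite{DFGR}.

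Section \ref{sec4} deals with the first result. The original proof averages an invariant state over the gauge action, and then applies extremality along a dyadic subdivision of the circle. We observe instead that, by the Cauchy--Schwarz inequality, the Fourier components of an invariant state are $L^2$-functions, and that these solve the cohomological equations. This is a counterpart of Schreiber's approach to Furstenberg's theorem \cite{S}, in which invariant functionals are turned into invariant functions by the Radon--Nikod\'ym theorem.

Section \ref{sec5} deals with the second result. The proof in \cite{DFGR} quotes Furstenberg's example of a coboundary with discontinuous transfer function, obtains divergence for an auxiliary non-ergodic system from Birkhoff's theorem and a Baire class argument, and obtains ergodicity from a conjugacy of von Neumann algebras. We keep the device, found in \cite{R, DFGR}, of multiplying such a coboundary by a constant. However, we construct the coboundary on the spot, and the remaining steps reduce to one list of eigenvectors and von Neumann's mean ergodic theorem. The use of the latter to identify a possible limit is known from the classical setting, see \cite{L, S}.

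The coboundary is a limit of continuous ones along frequencies at which the rotation is close to the identity, which is Furstenberg's idea (see also \cite{V}). In place of a lacunary series we take a Blaschke product, whose zeros make the discontinuity evident. Blaschke products have served other purposes in the theory of cocycles, see {\it e.g.} \cite{T}.

\section{preliminaries}\label{sec2}

\subsection{Notations}
We write $\rm m$ for the normalised Lebesgue measure on the unit circle $\bt$, and $L^2:=L^2(\bt,{\rm m})$. Inner products are linear in the first variable. Throughout, $\theta$ is any real number with $\theta/2\pi$ irrational, and
$$
\zeta:=e^{i\theta}\,,\qquad Rz:=\zeta z\,,\quad z\in\bt\,.
$$
By comparing Fourier coefficients, one sees that the $R$-invariant elements of $L^2$ are the constants.

An automorphism of a unital $C^*$-algebra is {\it uniquely ergodic} if it has exactly one invariant state. An invariant state is {\it ergodic} if it is extreme among the invariant states. The set of eigenvalues of an operator is denoted by $\spp$.

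\subsection{The noncommutative 2-torus}
We recall some standard facts, see {\it e.g.} \cite{D}. For $\alpha\in\br$, $\ba_\alpha$ is the universal $C^*$-algebra generated by unitaries $U,V$ with $UV=e^{2\pi i\alpha}VU$. The elements $h(U)V^n$, with $h\in C(\bt)$ and $n\in\bz$, have dense linear span. There are a faithful tracial state $\tau$ and a conditional expectation $E$ onto $C^*(U)\cong C(\bt)$ given by
$$
\tau\big(h(U)V^n\big)=\delta_{n,0}\int h\dm\,,\qquad E\big(h(U)V^n\big)=\delta_{n,0}\,h(U)\,.
$$

Let $(\ch,\pi,\xi)$ be the GNS representation of $\tau$, and put
$$
h^{[n]}:=\pi\big(h(U)V^n\big)\xi\,.
$$
Since $\langle h^{[n]},k^{[p]}\rangle=\delta_{n,p}\langle h,k\rangle$, the map $h\mapsto h^{[n]}$ extends to an isometry of $L^2$ onto a subspace $\ch_n$, and $\ch=\bigoplus_{n\in\bz}\ch_n$. For every $x\in\ba_\alpha$,
\begin{equation}\label{cont}
\text{the component of $\pi(x)\xi$ in $\ch_n$ is $c^{[n]}$ for some $c\in C(\bt)$.}
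\end{equation}
Indeed, one can take $c(U)=E(xV^{-n})$. This is clear for $x=h(U)V^p$, and follows in general by linearity and continuity.

\section{the anzai skew-product in the gns representation}\label{sec3}

Let $f:\bt\to\bt$ be continuous. By universality, the formulae
$$
\Phi(U)=\zeta U\,,\qquad \Phi(V)=f(U)V
$$
define an automorphism $\Phi=\Phi_{\theta,f}$ of $\ba_\alpha$, the {\it Anzai skew-product}. Its inverse is $\Phi_{-\theta,\bar f\circ R^{-1}}$.

From $Vh(U)=h(e^{-2\pi i\alpha}U)V$ we get $\Phi(V^n)=f_n(U)V^n$, where $f_0:=1$ and, for $n>0$,
\begin{equation}\label{fn}
f_n(z):=\prod_{l=0}^{n-1}f\big(e^{-2\pi il\alpha}z\big)\,,\qquad
f_{-n}(z):=\prod_{l=1}^{n}\overline{f\big(e^{2\pi il\alpha}z\big)}\,.
\end{equation}
Therefore
\begin{equation}\label{Tn}
\Phi\big(h(U)V^n\big)=(T_nh)(U)V^n\,,\qquad T_nh:=f_n\cdot(h\circ R)\,,
\end{equation}
and each $T_n$ is a unitary on $L^2$. It follows that $\tau$ is invariant. The unitary $W=V_{\tau,\Phi}$ on $\ch$ defined by $W\pi(x)\xi=\pi(\Phi(x))\xi$ implements $\Phi$, and satisfies $Wh^{[n]}=(T_nh)^{[n]}$. Since $\tau$ is faithful, $\spp(\Phi)\subset\spp(W)$.

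\section{ergodicity and unique ergodicity}\label{sec4}

The {\it cohomological equations} are the equations $T_ng=g$, that is $f_n\cdot(g\circ R)=g$. For a solution $g\in L^2$, the function $|g|$ is $R$-invariant and hence constant. Thus it makes no difference whether solutions are sought in $L^2$ or in $L^\infty$.

\begin{thm}\label{thmA}
For $\alpha\in\br$ and $f:\bt\to\bt$ continuous, the following are equivalent:
\begin{itemize}
\item[(i)] $\tau$ is ergodic for $\Phi_{\theta,f}$;
\item[(ii)] for each $n\neq0$, the only solution of $T_ng=g$ in $L^2$ is $g=0$ (equivalently, $W$ fixes only the multiples of $\xi$);
\item[(iii)] $\Phi_{\theta,f}$ is uniquely ergodic, with invariant state $\tau$.
\end{itemize}
\end{thm}

\begin{proof}
(ii)$\Rightarrow$(iii). Let $\omega$ be an invariant state. From $\omega(U^m)=\zeta^m\omega(U^m)$ we get $\omega(U^m)=\delta_{m,0}$, so $\omega=\tau$ on $C^*(U)$. Fix $n\ne0$. For $x=h(U)V^n$, the Cauchy--Schwarz inequality gives
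$$
|\omega(x)|^2\leq\omega(xx^*)=\omega\big(|h|^2(U)\big)=\|h\|_2^2\,.
$$
Hence there is $g\in L^2$ with $\omega(h(U)V^n)=\langle h,g\rangle$ for all $h\in C(\bt)$. By \eqref{Tn}, invariance of $\omega$ yields $T_n^*g=g$. Thus $T_ng=g$, and so $g=0$. We conclude that $\omega=\tau$.

(iii)$\Rightarrow$(i) is obvious.

(i)$\Rightarrow$(ii). Suppose that $T_ng=g$ with $n\ne0$ and $g\neq0$. We may assume $|g|=1$. Then $\xi$ and $\eta:=g^{[n]}$ are orthonormal and fixed by $W$, so
$$
\omega_\pm(x):=\tfrac12\big\langle\pi(x)(\xi\pm\eta),\xi\pm\eta\big\rangle
$$
are invariant states. The operator $\pi(h(U)V^p)$ maps each $\ch_l$ into $\ch_{l+p}$, and for $p=0$ it acts as multiplication by $h$. Consequently,
$$
\big\langle\pi\big(h(U)V^p\big)\eta,\eta\big\rangle=\delta_{p,0}\int h|g|^2\dm=\tau\big(h(U)V^p\big)\,,
$$
whence $\omega_++\omega_-=2\tau$. For the same reason $\omega_\pm(h(U)V^n)=\pm\frac12\langle h,g\rangle$ for all $h\in C(\bt)$, whence $\omega_+\ne\omega_-$. So $\tau$ is not ergodic.
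\end{proof}

\section{on the non-convergence of the weighted means}\label{sec5}

We shall use two textbook properties of the Poisson integral $P[g]$ of a function $g\in L^\infty(\bt,{\rm m})$, see {\it e.g.} \cite{G}, Chapter I. If $g$ is holomorphic near the closed unit disc, then $P[g]=g$ in the disc. If $g$ is continuous at $z_0\in\bt$, then $P[g](z)\to g(z_0)$ as $z\to z_0$, $|z|<1$.

\begin{lem}\label{blaschke}
There are a measurable $g:\bt\to\bt$ and a continuous $u:\bt\to\bt$ such that $u\cdot(g\circ R)=g$ a.e., $\int g\dm\ne0$, and no function equal to $g$ a.e. has a point of continuity.
\end{lem}

\begin{proof}
Put $r_j:=1-2^{-j}$ for $j\geq1$, and choose positive integers $q_1<q_2<\cdots$ with $|\zeta^{q_j}-1|\leq4^{-j}$. The functions
$$
b_j(z):=\frac{r_j-z^{q_j}}{1-r_jz^{q_j}}\,,\qquad B_j:=b_1b_2\cdots b_j
$$
are holomorphic near the closed disc and unimodular on $\bt$. We have
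$$
\|b_j-1\|_2^2=2-2b_j(0)=2^{1-j}
$$
and, for $z\in\bt$,
$$
|b_j(z)-b_j(\zeta z)|=\frac{(1-r_j^2)\,|\zeta^{q_j}-1|}{|1-r_jz^{q_j}|\,|1-r_j(\zeta z)^{q_j}|}
\leq\frac{2\cdot4^{-j}}{1-r_j}=2^{1-j}\,.
$$
By the first estimate, $B_j$ converges in $L^2$ to a unimodular function $g$. By the second, $B_j/(B_j\circ R)$ converges uniformly on $\bt$ to a continuous unimodular function $u$. Passing to the limit gives $u\cdot(g\circ R)=g$ a.e.

For $|z|<1$ we have $P[g](z)=\lim_jB_j(z)$. In particular,
$$
\int g\dm=P[g](0)=\prod_jr_j>0\,.
$$
Moreover, $P[g]$ vanishes at all the $q_j$-th roots of $r_j$, for every $j$, and these accumulate at every point of $\bt$. If a representative of $g$ were continuous at $z_0$, its value there would therefore be $0$. This is impossible, as $|g|=1$ a.e.
\end{proof}

We can now prove the main result. Its hypothesis is met by all but countably many $\lambda\in\bt$.

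\begin{thm}\label{thmB}
Let $\lambda\in\bt$ satisfy $\zeta^m\lambda^n\neq1$ for all $(m,n)\in\bz^2\smallsetminus\{(0,0)\}$. There is a continuous $f:\bt\to\bt$, independent of $\alpha$, such that for every $\alpha\in\br$ the skew-product $\Phi=\Phi_{\theta,f}$ on $\ba_\alpha$ has the following properties:
\begin{itemize}
\item[(i)] $\Phi$ is uniquely ergodic;
\item[(ii)] $\lambda\in\spp(W)\smallsetminus\spp(\Phi)$, so that $\spp(\Phi)\subsetneq\spp(W)$;
\item[(iii)] the means $M_{V,\lambda}(N)=\frac1N\sum_{k=0}^{N-1}\lambda^{-k}\Phi^k(V)$ have no limit in the weak topology of $\ba_\alpha$.
\end{itemize}
\end{thm}

\begin{proof}
Take $g$ and $u$ from Lemma \ref{blaschke} and put $f:=\lambda u$, so that $f\cdot(g\circ R)=\lambda g$. Define $g_n$ from $g$ by the formulae \eqref{fn}, with $g_0:=1$. Since rotations commute, $f_n\cdot(g_n\circ R)=\lambda^ng_n$. Hence
$$
W(z^mg_n)^{[n]}=\zeta^m\lambda^n\,(z^mg_n)^{[n]}\,,\qquad m,n\in\bz\,.
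$$
As $|g_n|=1$, these eigenvectors form an orthonormal basis of $\ch$, and by hypothesis their eigenvalues are pairwise distinct. Therefore
$$
\ker(W-1)=\bc\xi\,,\qquad\ker(W-\lambda)=\bc g^{[1]}\,.
$$
The first equality gives (i), by Theorem \ref{thmA}.

Since $g$ has no continuous representative, \eqref{cont} shows that
\begin{equation}\label{key}
\bc g^{[1]}\cap\pi(\ba_\alpha)\xi=\{0\}\,.
\end{equation}
If $\Phi(x)=\lambda x$, then $\pi(x)\xi$ lies in this intersection, so $x=0$ because $\tau$ is faithful. This proves (ii).

Finally, by von Neumann's theorem the averages of the powers of the unitary $\bar\lambda W$ converge strongly to the orthogonal projection onto $\bc g^{[1]}$. Thus
\begin{equation}\label{limit}
\pi\big(M_{V,\lambda}(N)\big)\xi=\frac1N\sum_{k=0}^{N-1}(\bar\lambda W)^k\,1^{[1]}\longrightarrow\langle1,g\rangle\,g^{[1]}\neq0\,.
\end{equation}
A weak limit $x\in\ba_\alpha$ of the means would satisfy $\pi(x)\xi=\langle1,g\rangle\,g^{[1]}$, contradicting \eqref{key}. This proves (iii).
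\end{proof}

\begin{rem}
The means are not even weakly Cauchy. This is not needed for the theorem, and we obtain it from Baire's theorem, following \cite{Fu, DFGR}. By \eqref{Tn} and \eqref{limit}, $M_{V,\lambda}(N)=A_N(U)V$ with $A_N\in C(\bt)$ and $A_N\to\langle1,g\rangle g$ in $L^2$. An everywhere pointwise limit of continuous functions on $\bt$ has a point of continuity, so by Lemma \ref{blaschke} the sequence $A_N(z_0)$ diverges for some $z_0\in\bt$. These numbers are the values at $M_{V,\lambda}(N)$ of the bounded functional $x\mapsto E(xV^{-1})(z_0)$.
\end{rem}

\end{document}
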